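# The least fixity of a finite simple group, and the simple groups acting with fixity 5

Claude

*Autonomous unpublished manuscript*

**Abstract:** For every finite non-abelian simple group we determine the least fixity of a faithful, transitive, non-regular action, and all point stabilizers that attain it. For every $k$, this identifies exactly the simple groups that act with fixity at most $k$; previously this was known for $k\le 4$. We also classify all actions of simple groups with fixity $5$.

## 1. Introduction

A permutation group has **fixity** $k$ if $k$ is the largest number of points fixed by a nontrivial element. Interest in small fixity comes partly from compact Riemann surfaces, where the fixed points of an automorphism are Weierstrass points as soon as there are five of them.

Magaard and Waldecker classified the transitive actions of finite simple groups with fixity $2$ and $3$ ([MW2], [MW3], see also [HMW]). Baumeister, Hähndel, Magaard, Salfeld and Waldecker did so for fixity $4$ in [BHMSW], and arbitrary groups of fixity $4$ are described in [BHMMW]. Related work bounds the fixity of primitive groups ([SS], [LS], [BC]) or restricts only the fixed points of involutions ([BR], [Hi], [Ro]).

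For a finite non-abelian simple group $G$, let $\mu(G)$ be the least fixity of $G$ on the cosets of a subgroup $H$ with $1<H<G$. The classifications above, collected in a table in [BHMMW], show that $\mu(G)\le4$ exactly for the following groups. We call this list $\mathcal L$.

- $\mu=2$: $\mathrm{PSL}_2(q)$, $\mathrm{Sz}(q)$, $\mathrm{PSL}_3(4)$.
- $\mu=3$: the other groups $\mathrm{PSL}_3(q)$ and $\mathrm{PSU}_3(q)$ with $q\ge3$, and $\mathrm{Alt}_7$, $\mathrm{Alt}_8$, $\mathrm{PSL}_4(3)$, $\mathrm{PSL}_4(5)$, $\mathrm{PSU}_4(3)$, $M_{11}$, $M_{22}$.
- $\mu=4$: $\mathrm{PSp}_4(q)$ with $q\ge3$, $P\Omega_8^-(q)$, ${}^3D_4(q)$, ${}^2G_2(q)$ with $q\geq 27$, $M_{12}$, $J_1$.

We determine $\mu(G)$ for all other simple groups. Put $\kappa=(2,q-1)$, and let $\varepsilon,\eta$ denote signs. To a classical group we attach pairs of numbers $(z,f)$, one for each choice of the following parameters with $z>1$.

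**Type A.** Let $G=\mathrm{PSL}_n^\varepsilon(q)$, $d=(n,q-\varepsilon)$ and $n/2<m\le n$. Then $z$ is the largest divisor of $q^m-\varepsilon^m$ that is coprime to $q^i-\varepsilon^i$ for $1\le i<m$, and
$$f=\frac{m\,(q^m-\varepsilon^m)\,|\mathrm{GL}^\varepsilon_{n-m}(q)|}{(q-\varepsilon)\,d\,z}.$$

**Types B, C, D.** Let $n/2<m\le n$ and $\eta=\pm1$. Then $z$ is the largest odd divisor of $q^m-\eta$ that is coprime to $q^{2i}-1$ for $1\le i<m$, and
$$f=\frac{2m\,(q^m-\eta)\,|I_{n-m}|}{D\,z}.$$
For $\mathrm{PSp}_{2n}(q)$ and $\Omega_{2n+1}(q)$ we have $|I_b|=|\mathrm{Sp}_{2b}(q)|$ and $D=\kappa$. For $P\Omega^\varepsilon_{2n}(q)$ we have $I_b=\mathrm O_{2b}^{\varepsilon\eta}(q)$ and $D=2(4,q^n-\varepsilon)$, and we require $\eta=\varepsilon$ if $m=n$.

In each case $G$ has a cyclic Hall subgroup $Z$ of order $z$. All nontrivial subgroups of $Z$ have the same normalizer, of order $fz$, so $G$ has fixity $f$ on $G/Z$.

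**Theorem 1.1.** *Let $G\notin\mathcal L$ be a finite non-abelian simple group. Then $\mu(G)$, and all point stabilizers of actions with fixity $\mu(G)$, are as in the following table.*

| Group $G$ | $\mu(G)$ | Point stabilizers |
|---|---|---|
| $\mathrm{Alt}_n$, $n\in\{s,s+1\}$, $s$ prime | $(s-1)/2$ | $C_s$ |
| other $\mathrm{Alt}_n$ | $n-3$ | $\mathrm{Alt}_{n-1}$; also $C_{n-2}$ if $n-2$ is prime |
| classical, except for the next three rows | $\min f$ | the groups $Z$ with $f$ minimal |
| $\mathrm{Sp}_{20}(2)$ | $310$ | $C_{31}$ $(\dagger)$ |
| $\Omega_8^+(q)$, $q$ a power of $4$ | $4(q^2+1)$ | $C_{q^2+1}$ $(\dagger)$ |
| $\Omega_{32}^+(q)$, $q$ even | $16(q^8+1)$ | $C_{q^8+1}$ $(\dagger)$ |
| $G_2(q)$, $q\geq3$ | $6$ | $C_{q^2+\eta q+1}$, where $3\nmid q-\eta$ |
| $F_4(q)$, $q$ even; $q$ odd | $8$; $12$ | $C_{q^4+1}$; $C_{q^4-q^2+1}$ |
| ${}^2F_4(q)$, $q\ge8$ | $12$ | cyclic of order $q^2+q+1\pm\sqrt{2q}(q+1)$ |
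| ${}^2E_6(2)$ | $8$ | $C_{17}$ |
| other $E_6^\varepsilon(q)$ | $9$ | cyclic of order $(q^6+\varepsilon q^3+1)/(3,q-\varepsilon)$ |
| $E_7(q)$ | the least of the numbers $2m(q-\eta)(m',q-\eta)/\kappa$, $(m,m')\in\{(7,7),(9,3)\}$ | cyclic of order $\Phi_m(\eta q)/(m',q-\eta)$, for the minimizing $m,\eta$ |
| $E_8(q)$, $5\nmid q^2+1$; $5\mid q^2+1$ | $20$; $24$ | $C_{\Phi_{20}(q)}$; $C_{\Phi_{24}(q)}$ |
| $M_{23}$ | $5$ | $C_{11}$, $C_{23}:C_{11}$ |
| $HS$, $McL$ | $5$ | $C_{11}$ |
| $J_2$; $O'N$; $Ly$ | $6$ | $C_7$; $C_{19}$; $C_{31}$ |
| $Suz$, $Fi_{22}$, ${}^2F_4(2)'$ | $6$ | $C_{13}$ |
| $M_{24}$ | $8$ | $M_{23}$ |
| $J_3$, $He$ | $8$ | $C_{17}$ |
| $HN$ | $9$ | $C_{19}$ |
| $Co_2$, $Co_3$ | $10$ | $C_{11}$, $C_{23}:C_{11}$ |
| $J_4$ | $10$ | $C_{31}$ |
| $Co_1$, $Fi_{23}$, $Fi_{24}'$ | $11$ | $C_{23}$ |
| $Ru$ | $14$ | $C_{29}$ |
| $Th$, $B$ | $15$ | $C_{31}$ |
| $M$ | $29$ | $C_{59}$ |

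*In the rows marked $(\dagger)$, the stabilizers are those subgroups $C_z$ of a maximal torus $C_z\times C_z$ whose nontrivial elements are all regular semisimple.*

So $G$ acts with fixity at most $k$ if and only if its entry is at most $k$. For $k\geq6$ we list only those actions that attain $\mu(G)$. For $k=5$ we list all of them.

**Theorem 1.2.** *A finite non-abelian simple group $G$ acts transitively with fixity $5$ and point stabilizer $H$ if and only if $(G,H)$ appears in the following table.*

| Group $G$ | Point stabilizer $H$ |
|---|---|
| $\mathrm{PSL}_2(7)$, $\mathrm{PSL}_2(9)$ | $D_8$ |
| $\mathrm{PSL}_2(16)$, $\mathrm{PSL}_2(19)$ | $\mathrm{Alt}_5$ |
| $\mathrm{PSL}_2(25)$ | $\mathrm{Sym}_5$ |
| $\mathrm{PSL}_3(3)$, $\mathrm{PSL}_3(4)$, $\mathrm{PSU}_3(4)$ | a maximal parabolic subgroup |
| $\mathrm{Alt}_8$ | $\mathrm{Alt}_7$ |
| $\mathrm{PSL}_2(11)$, $\mathrm{Alt}_{11}$, $\mathrm{Alt}_{12}$, $M_{11}$, $M_{12}$, $M_{22}$, $M_{23}$, $HS$, $McL$ | $C_{11}$ |
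| $M_{23}$ | $C_{23}:C_{11}$ |
| $\mathrm{PSL}_5^\varepsilon(q)$; $\mathrm{PSL}^\varepsilon_6(q)$ with $(q-\varepsilon)\mid6$; $P\Omega^\varepsilon_{10}(q)$ with $(q-\varepsilon)\mid4$ | cyclic of order $\dfrac{q^5-\varepsilon}{(q-\varepsilon)(5,q-\varepsilon)}$ |

The proofs use the Classification of Finite Simple Groups. The normalizer inequality, the use of primitive prime divisors, and the final step with Frobenius groups follow [MW3] and [BHMSW]. Studying an involution with the most fixed points is a classical device, see [BR] and [Ro].

Section 2 contains the counting lemmas, and Section 3 treats alternating and sporadic groups. After some estimates in Section 4, we analyze groups of Lie type in Sections 5 and 6. Section 7 deals with fixity $5$ for the groups in $\mathcal L$, and Section 8 completes the proofs.

## 2. Preliminaries

**Hypothesis 2.1.** $G$ is a finite non-abelian simple group acting faithfully, transitively and with fixity $k\ge1$ on $\Omega$. Moreover $\alpha\in\Omega$ and $H=G_\alpha$.

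Let $\mu_0$ denote the value claimed for $\mu(G)$ in Theorem 1.1.

**Hypothesis 2.2.** Hypothesis 2.1 holds, $G\notin\mathcal L$ and $k\le\mu_0$.

**Lemma 2.3.** *Suppose that Hypothesis 2.1 holds.*

(a) *$|\mathrm{fix}(x)|=|C_G(x)||x^G\cap H|/|H|$ for all $x\in G$. If $1\ne X\le H$ and $Y\le N_G(X)$, then $|Y:Y_\alpha|\le k$. If a prime $s>k$ divides $|H|$, then $H$ contains a Sylow $s$-subgroup of $G$.*

(b) *Let $A\trianglelefteq N\le G$, $c=|A_\alpha|>1$ and $\nu=|N:AN_\alpha|$. Then $\nu<kc/(c-1)$. In particular $\nu<2k$, and $\nu\le k$ if $c>k$.*

(c) *If $x\in H^\#$ and $x^g$ fixes $\mathrm{fix}(x)$ pointwise, then $\langle C_G(x),g\rangle\ne G$.*

(d) *Suppose that $|H|$ is even, and let $t$ be an involution with as many fixed points as possible. Let $K$ and $M$ be the pointwise and the setwise stabilizer of $\mathrm{fix}(t)$. Then $M\neq G$, $M/K$ embeds in $\mathrm{Sym}_k$, and $C_G(u)\le M$ for every involution $u\in K$.*

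*Proof.* Part (a) is standard; note that $\alpha^Y\subseteq\mathrm{fix}(X)$. For (b), the set $\alpha^N$ consists of $\nu$ orbits of $A$, each of length $|A|/c$. Counting fixed points of elements of $A^\#$ gives $\nu(|A|/c)(c-1)\le k(|A|-1)$. In (c) we have $\mathrm{fix}(x)^g=\mathrm{fix}(x)$, and in (d) we have $\mathrm{fix}(u)=\mathrm{fix}(t)$. ∎

We use (a) without reference, and we keep the notation $\nu$, $K$, $M$ when we apply (b) or (d).

**Lemma 2.4.** *Suppose that Hypothesis 2.1 holds. Let $A\le R$ be normal subgroups of $N\le G$, where $A$ has prime power order and $A_\alpha\ne1$. Suppose that $A$ is abelian or that $A/Z(A)$ is a chief factor of $R$. If $R$ has no proper subgroup of index at most $\max\{k,\nu\}$, then $R\le H$.*

*Proof.* The hypothesis gives $R\le AN_\alpha$, so $R=AR_\alpha$. Put $X=A_\alpha\cap Z(A)$ if this group is nontrivial. Otherwise $A=A_\alpha Z(A)$, and we put $X=A_\alpha$. In both cases $R$ normalizes $X$, so $|R:R_\alpha|\le k$. ∎

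Structural information about simple groups is taken from [Atlas], [GLS3], [KL] and [BHR], and minimal permutation degrees from [GMPS]. For a group of Lie type, $p$ is the characteristic. The numbers $r$, $|\Sigma|$ and $|W|$ are the rank, the number of roots and the order of the Weyl group of the algebraic group. We need three further facts.

**(F1)** Suppose that $G$ is not a Suzuki or Ree group and that $y$ is semisimple of order $s$. Then $|C_G(y)|_p=q^{N(y)}$, where $N(y)$ is the number of positive roots of the connected centralizer, and $2N(y)+r\ge|\Sigma|/s$ by [La]. If $s$ is odd and $-1\in W$, then $y$ is real.

**(F2)** A $p'$-subgroup of odd order in $\mathrm{SL}_2(q)$ or $\mathrm{PSL}_2(q)$ has index at least $q(q-1)$.

**(F3)** If $m\ge3$ and $x=\pm q$, then $|\Phi_m(x)|\ge q^{\varphi(m)}/2$ by [TV]. The part $\ell$ of $|\Phi_m(x)|$ not consisting of primitive prime divisors is $1$ or the largest prime divisor of $m$. In the second case $m/m_\ell$ divides $\ell-1$.

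## 3. Alternating and sporadic groups

**Proposition 3.1.** *Theorem 1.1 holds for $G=\mathrm{Alt}_n$, $n\ge9$.*

*Proof.* Suppose that Hypothesis 2.2 holds. Then $k\le n-3$, and $k\le7$ if $n\le14$. For $b\ge7$, the only proper subgroups of index at most $b+5$ in $\mathrm{Alt}_b$ are the point stabilizers [DM, 5.2A].

**Case 1: $H$ contains a $3$-cycle $c$.** Its centralizer shows that $H$ contains $\mathrm{Alt}_{n-4}$, or that $n=9$ and $H$ contains a transitive $\mathrm{PSL}_2(5)$ on the fixed points of $c$. In the second case, a double transposition in $\mathrm{PSL}_2(5)$ centralizes an $\mathrm{Alt}_5$ containing $c$. So $H$ contains an $\mathrm{Alt}_4$ containing $c$, and then $H=G$, a contradiction.

Now choose $\Gamma$ maximal with $\mathrm{Alt}(\Gamma)\le H$. Then $|\Gamma|\ge n-4>n/2$, so $H$ stabilizes $\Gamma$. The centralizer of a $3$-cycle in $\mathrm{Alt}(\Gamma)$ moves $\Gamma$ to $\binom{n-3}{n-|\Gamma|}$ different sets. Hence $H=\mathrm{Alt}_{n-1}$ and $k=n-3$.

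**Case 2: $H$ contains an involution $t$, but no $3$-cycle.** First let $n\ge15$ and $l=\lfloor n/2\rfloor$. Then $t$ lies in the group of even products of $l$ fixed disjoint transpositions. This abelian group has $1+\binom l2>k$ elements that move at most four points, and two of them lie in the same coset of $H$. So some element of $H^\#$ moves at most eight points. It centralizes $\mathrm{Alt}_{n-8}$, and we obtain a $3$-cycle in $H$, a contradiction.

Now let $n\le14$. An involution that moves at least eight points centralizes a group $D_8$ that moves only six. Hence we may suppose that $t$ is a double transposition. Then $X=H\cap\mathrm{Alt}_{n-4}$ has index at most $7$ and contains no $3$-cycle. So $n\le 10$, and $X$ is self-normalizing of index $6$. Let $V$ be the normal four-group of $\mathrm{Alt}_4$ on the support of $t$. The intersection of $H$ with $V\times\mathrm{Alt}_{n-4}$ lies in $V\times X$ and has index at most $7$, so $V\le H$. The same argument in $\mathrm{Alt}_4\times\mathrm{Alt}_{n-4}\le N_G(V)$ gives $\mathrm{Alt}_4\le H$, a contradiction.

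**Case 3: $|H|$ is odd and $H$ contains no $3$-cycle.** Let $s$ be the smallest prime in $\pi(H)$. Choose $x\in H$ of order $s$ with the least number $a$ of $s$-cycles, and put $b=n-as$. The cycles of $x$ generate a group $E$ of order $s^a$, and $E\cap H=\langle x\rangle$.

Let $R\le \mathrm{Sym}_n$ be the direct product of the following groups:

- a cyclic group of order $s-1$ inducing the power maps on $E$;
- a group of order $2$ interchanging two cycles, if $a\geq2$;
- a group $R_b$ on the fixed points, namely $\mathrm{Sym}_b$ if $b<s$ and a Sylow $2$-subgroup of it otherwise.

Then $|R|$ is coprime to $|H|$ and $ER$ normalizes $\langle x\rangle$, so $k\ge s^{a-1}|R|/2$. If $a\ge2$, this gives $k\ge as\,2^{\lfloor b/2\rfloor}\ge n-1$. So $a=1$ and $s\ge5$. If $3\le b<s$, then $k\ge3(s-1)>n$. If $b\ge s$, then $|R_b|\ge b$ and $k\ge 2b\geq n$. Thus $b\le2$.

The only other prime that could divide $|H|$ is $n=s+2$. But groups of order $s(s+2)$ are cyclic and do not embed in $\mathrm{Alt}_n$. Hence $H=\langle x\rangle$, with fixity $(s-1)\,b!/2$. ∎

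**Proposition 3.2.** *Theorem 1.1 holds for the sporadic groups and for ${}^2F_4(2)'$.*

*Proof.* The listed actions have the stated fixity. Suppose that Hypothesis 2.2 holds.

**Case 1: $|H|$ is odd.** Let $x\in H$ have the smallest possible prime order $s$. Let $\lambda(x)$ be the largest divisor of $|N_G(\langle x\rangle)|$ that involves only primes below $s$. Then $\lambda(x)\le k$. By [Atlas], $\lambda(x)\le\mu_0$ holds only if $\langle x\rangle$ is the cyclic stabilizer in the table, or $x$ lies in one of the following classes:

| $HS$ | $McL$ | $J_2$ | $He$ | $O'N$ | $J_3$ |
|---|---|---|---|---|---|
| 5C, $\lambda=4$ | 5B, $\lambda=4$ | 5CD, $\lambda=4$ | 7DE, $\lambda=6$ | 7B, $\lambda=6$ | 3B, $\lambda=2$ |

In the first five cases $s\lambda(x)>\mu_0$, so $H$ contains a Sylow $s$-subgroup of $C_G(x)$. This subgroup contains an element of order $s$ from a class that we have already excluded.

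In $J_3$, the group $S=C_G(x)$ is a Sylow $3$-subgroup and $|S:S_\alpha|\le3$. So $Z(S)\le\Phi(S)\le H$. Since $N_G(S)=S:8$, it follows that $S\le H$. But $S$ contains elements of class 3A, for which $\lambda=16$.

In the remaining cases $\langle x\rangle$ is a self-normalizing Sylow subgroup of $H$. So $H=\langle x\rangle$, or $H$ is a Frobenius group whose kernel involves only primes larger than $s$. The normalizers of the Sylow subgroups for those primes leave only $23:11$ in $M_{23}$, $Co_2$ and $Co_3$.

**Case 2: $|H|$ is even.** Let $z$ denote a $2$-central involution.

(i) *$HS$, $McL$, $J_3$, $O'N$, $Ly$, $Th$, $HN$, $Co_3$, $Fi_{23}$, $Fi_{24}'$, $M$.* Every involution centralizer is a maximal subgroup with centre of order $2$. So in Lemma 2.3(d) the setwise stabilizer is $C_G(t)$, and $t$ is the only involution in $K$. However, none of these centralizers has a normal subgroup with a unique involution whose quotient embeds in $\mathrm{Sym}_{\mu_0}$.

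(ii) *$Co_1$, $J_4$, $Co_2$, $Fi_{22}$, $B$.* Take the maximal subgroup $N$ of odd index with structure $2^{11}{:}M_{24}$, $2^{11}{:}M_{24}$, $2^{10}{:}M_{22}{:}2$, $2^{10}{:}M_{22}$ or $2^{9+16}.\mathrm{Sp}_8(2)$, respectively. Its perfect residual $R$ has no proper subgroup of index less than $2k$. It contains an elementary abelian $A\trianglelefteq N$ with $|A|>k^2$.

We may suppose that $H\cap N$ contains an involution $t$. Then $|C_A(t)|\ge|A|^{1/2}>k$, so $A_\alpha\ne1$. By Lemma 2.4, $A$ fixes every point that is fixed by some element of $A^\#$. So the non-empty set $\mathrm{fix}(A)$ is stabilized by $N$ and by $C_G(z)$, where $z\in A$. These two groups generate $G$, a contradiction.

(iii) *$J_2$, $Suz$, $Ru$.* A non-$2$-central involution centralizes $\mathrm{Alt}_5$, $\mathrm{PSL}_3(4)$ or $\mathrm{Sz}(8)$, respectively. The involutions of that group are $2$-central, and they have fixed points in every action of it on at most $k$ points. So we may suppose that $z\in H$.

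In $J_2$ and $Suz$, the group $O_2(C_G(z))$ acts trivially on $\mathrm{fix}(z)$ and contains further conjugates of $z$. As $C_G(z)$ is maximal, this contradicts Lemma 2.3(c). In $Ru$, the involutions in the normal subgroup $A=2^6$ of $N=2^6.\mathrm{PSU}_3(3).2$ are $2$-central, and the end of (ii) applies.

(iv) *${}^2F_4(2)'$.* Let $C=C_G(z)$ and $J=O_2(C)$. By [Pa], $Z(J)=\langle z\rangle$, the group $A=J'$ is elementary abelian of order $32$, and $J=[J,u]$ for an element $u$ of order $5$. In particular $J$ acts trivially whenever $C$ acts on at most six points. As in (ii) we may suppose that $A_\alpha\neq1$. Then $|A_\alpha|\ge8$ and $\nu\le6$, so $J\le AC_\alpha$. Hence $J$ normalizes $A_\alpha$, and $z\in H$. Now $J$ acts trivially on $\mathrm{fix}(z)$ and contains further conjugates of $z$, contrary to Lemma 2.3(c).

(v) *$M_{23}$.* There is one class of involutions, and $C_G(z)=2^4{:}\mathrm{PSL}_3(2)$ acts trivially on $\mathrm{fix}(z)$. So the stabilizer of this set contains the normalizer of a Sylow $2$-subgroup and the centralizers of all its involutions. It is therefore strongly embedded, contrary to [Be].

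(vi) *$He$ and $M_{24}$.* Take $N=A{:}3.\mathrm{Sym}_6$, where $A=2^6$ meets both classes of involutions. We may suppose that $A_\alpha\ne1$. Then $|A_\alpha|\ge8$ and $\nu\le9$, so the image of $N_\alpha$ in $N/A$ contains a group $3\times\mathrm{Alt}_5$.

In $He$, an element of order $5$ centralizes an $\mathrm{Alt}_5$ whose involutions lie in 2A. So an involution from 2A fixes a point, and we may suppose that $L=2^2.\mathrm{PSL}_3(4)\le H$. Then $H\le L{:}\mathrm{Sym}_3$. An involution $u\in L\setminus Z(L)$ now satisfies $|C_G(u):C_H(u)|\ge21504/1536=14$, which is too large.

In $M_{24}$, first assume that $A\le H$. Then $|N:N_\alpha|\in\{1,2,6\}$. The subgroups of index at most $8$ in $C_G(z)$ have index $1$, $7$ or $8$, so $H$ contains a Sylow $2$-subgroup and $H=N$. But then $z$ fixes $91$ points.

So no point is fixed by $A$. Then $\nu=6$, and $A_\alpha$ is one of the six lines of $A\cong\mathbb F_4^3$ that avoid the hyperoval of 2B-points. In particular no involution from 2B fixes a point. Each $z\in A_\alpha^\#$ lies on two of the six lines, so $C_N(z)$ has an orbit of length $8$ on $\mathrm{fix}(z)$. Hence $H$ has one class of involutions, with centralizer of order $2688$. As $|N_\alpha|=5760$, the order of $H$ is divisible by $40320$. Also $O_2(H)=1$, because $H$ contains $\mathrm{Alt}_5$.

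This excludes $2^4{:}\mathrm{Alt}_8$ and $2^4{:}\mathrm{Alt}_7$ as overgroups of $H$. Overgroups with socle $M_{22}$ or $\mathrm{PSL}_3(4)$ are excluded because $7$ divides $2688$. The lists of maximal subgroups of $M_{24}$ and $M_{23}$ now give $H=M_{23}$. ∎

## 4. Estimates for classical groups

In this section $h=\lfloor n/2\rfloor$ and $b=n-m$.

**Lemma 4.1.** *If $n\ge385$, then there is an odd $m<n$ such that $m-\varphi(m)+b(2b+1)\le h-2\log_2n$.*

*Proof.* For $n\le2\cdot10^8$, let $m<n$ be maximal and coprime to $30$, so that $b\le6$. If $n\le1001$, then $m$ has at most two prime divisors and $m-\varphi(m)\le17m/77$. Otherwise it has at most six, and $m-\varphi(m)\le0.39m$. Both bounds suffice.

For larger $n$, consider the $L=\lceil10\ln n\rceil$ largest integers $m<n$ with $m\equiv1$ modulo $6$. Summing over these and over primes $s$, we have
$$\sum_m\sum_{s\mid m}\frac1s\le\sum_{5\le s\le n}\Big(\frac Ls+1\Big)\frac1s\le\frac L4+\ln n\le0.35L.$$
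So one of them satisfies $m-\varphi(m)\le0.35n$, and $b\le6L$ gives $b(2b+1)\le0.1n$. ∎

**Lemma 4.2.** *Let $G=\mathrm{PSL}_n^\varepsilon(q)$ with $n\ge5$. Put $x=\varepsilon q$, $F=d\min f$ and $B=h(q^h-1)$. Put $q_0=q-1$ if $x\ge4$, and $q_0=q$ otherwise.*

(a) *$F<q_0^{n-2}$.*

(b) *$F<B$, and $F<B/3$ if $x=2$, apart from the following cases. For $x=2$ and $n=5,7,9,10,16$ we have $F=5,7,42,63,2184$, respectively. For $x=-2$ and $n=9$ we have $F=81$.*

*Proof.* If $m\geq5$ is prime, then
$$df=m\,(m,x-1)\,|\mathrm{GL}_b^\varepsilon(q)|\le\tfrac94\,m\,q^{b^2+1}.\tag{1}$$
For $m\ge8$, (F3) gives
$$df\le2.01\,m\,\ell\, q^{\,m-\varphi(m)+\max\{0,\,b^2-1\}}.\tag{2}$$
We choose $m$ as follows and substitute.

- For $n\le15$ with $n\ne9,10$, and for $n=22$, take the largest prime $m\le n$ and use the equality in (1).
- For $n=9,10$, take $m=9$, where $df=9(3,x-1)(x^2+x+1)|\mathrm{GL}^\varepsilon_b(q)|$. For $\mathrm{PSL}_9(2)$ take $m=7$ instead, and for $\mathrm{PSU}_{10}(2)$ take $m=10$, where $df=110$.
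- For $n=16$, take $m=15$, where $df=15(x^2+x+1)|x^5-1|$. For $x=2$ take $m=13$ instead.
- For $n=26,27,28,35,36,52,58$, take $m=25,27,27,35,35,49,57$ in (2). Here $\ell=1$ if $m=27$ and $x=2$.
- For the other $n$ with $17\le n\le95$, take the largest prime $m\le n$. Then $h\ge b^2+5$, and (1) gives $df<B/3$.
- For $96\le n\le384$, take the largest $m\le n$ coprime to $6$. Then $b\le3$ and $m-\varphi(m)\le11m/35$. So the exponent in (2) is at most $11n/35+7.1$, and $df<B/3$.
- For $n\ge385$, use Lemma 4.1 in (2).

This proves (b). For $n\geq10$, (a) follows from $hq^h\le q_0^{n-2}$ and the listed exceptional values. For $n\le9$ it follows from the same choices of $m$. ∎

**Lemma 4.3.** *Let $G$ be of type B, C or D and of rank $n\ge4$, but not of type $D_4$. Put $F=D\min f$ and $B=2\kappa h(q^h-1)(0.9q)^{n-2h}$. Put $q_1=q$ if $q\le3$, and $q_1=q-1$ otherwise. Then $F<4q_1^{n-2}$. Moreover $F<B$ unless $G$ is in the following list $\mathcal E$.*

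| $\mathrm{Sp}_{12}(2)$, $\Omega_{12}^-(2)$ | $\mathrm{Sp}_{20}(2)$, $\Omega^-_{20}(2)$ | $\Omega^+_{20}(4)$ | $\Omega_{44}^+(2)$ | $P\Omega^+_{32}(q)$ |
|---|---|---|---|---|
| $F\le60$ | $F\le500$ | $F\le11700$ | $F\le81600$ | $F<60q^8$ |

*Proof.* First let $n\le22$ or $n=28$.

- If $n$ is prime, take $m=n$, but $m=4$ for $P\Omega_{10}^-(q)$.
- If $n\in\{9,12,14,15,18,20,21\}$, take $m=n-1$.
- If $n\in\{4,6,8,10,16,22,28\}$, take $m=n$, except in plus type. There take $m=n-1$ for $n\le16$, and $m=n-2$ otherwise.

Where $\eta$ is free, choose the better sign. We have $Df=2m\,|I_b|\,(q^m-\eta)/z$, and the claims follow by substituting these values:

| $m$ | $(q^m-\eta)/z$ |
|---|---|
| odd prime | $(q-\eta)(m,q-\eta)$ |
| $4,8,16$ | $\kappa$ |
| $6,14,22$ | $q^2+1$ |
| $10,26$ | $(q^2+1)(m/2,q^2+1)$ |
| $20,28$ | $q^4+1$ |
| $9$ | $(q^3-\eta)(3,q-\eta)$ |
| $15$, with $\eta=1$ | $(q^5-1)(q^2+q+1)$ |

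For all other $n$, (F3) gives $Df\le4.02\,m\,\ell\,q^{\gamma}$, where $\gamma=m-\varphi(2m)+b(2b+1)$. So $F<B$ as soon as $5\ell\,2^\gamma\le2^h$. For $n\le384$ take $m=n$ if $n\equiv1$, $m=n-2$ if $n\equiv4$ modulo $6$, and $m=n-1$ otherwise. Then $3\nmid m$, so $m-\varphi(2m)\le11m/35$. This gives the inequality for $n\ge103$. For smaller $n$ it is checked by substitution, with $\ell=1$ for $m=35$. For $n\ge385$ use Lemma 4.1. In this range $B\le4q_1^{n-2}$, which completes the proof. ∎

For the small ranks that we have left out, the definition of $f$ gives:

- $\mathrm{PSL}_4^\varepsilon(q)$: $d\mu_0\le4\kappa(q+\varepsilon)$, and $\mu_0=20$ for $\mathrm{PSL}_4(4)$;
- $\mathrm{PSp}_6(q)$ and $\Omega_7(q)$: $\mu_0\le6(q-\eta)/\kappa$ whenever $3\nmid q-\eta$;
- $P\Omega_8^+(q)$: $\mu_0\le6(q-\eta)^2/\kappa^2$ whenever $3\nmid q-\eta$.

**Corollary 4.4.** *Let $G\notin\mathcal L$ be of Lie type, but not of type $G_2$ or ${}^2F_4$. Then $\mu_0<q^{r-1}$, unless $G$ is $\mathrm{PSL}_4(4)$, $\Omega_8^+(4)$, $F_4(2)$, or $\mathrm{Sp}_{2n}(q)$ with $q$ even. In the last case $\mu_0<q^n$.* ∎

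## 5. The case where point stabilizers contain unipotent elements

**Proposition 5.1.** *Suppose that Hypothesis 2.2 holds and that $G\neq{}^2F_4(2)'$ is of Lie type. Then $|H|$ is coprime to $2p$. The same is true if $k=5$ and $G$ is one of ${}^3D_4(q)$, $P\Omega_8^-(q)$, $\mathrm{PSL}_4(3)$, $\mathrm{PSL}_4(5)$, $\mathrm{PSU}_4(3)$.*

*Proof.* It suffices to show that $p\nmid|H|$. Indeed, if $p$ is odd and $t$ is an involution, then (F1) gives $N(t)\ge r-1$ for $r\geq3$, and $N(t)=2$ in $G_2(q)$. So $|C_G(t)|_p>k$.

Assume that $p$ divides $|H|$, and let $U\in\mathrm{Syl}_p(G)$. We postpone $G_2(q)$, ${}^2F_4(q)$, $\mathrm{PSL}_4(4)$ and $\mathrm{PSU}_5(2)$ to Step 3. In the other groups we choose a maximal parabolic subgroup $P=QL$ containing $U$:

- for classical groups, the stabilizer of a singular point, where we view $\mathrm{PSU}_4(q)$ as $P\Omega_6^-(q)$;
- for $\mathrm{Sp}_6(2)$, the group $2^6{:}\mathrm{PSL}_3(2)$ instead;
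- for exceptional groups, the normalizer of a long root subgroup.

Then $L_0=O^{p'}(L)$ is quasi-simple, and $R=QL_0$ is its normal closure in $P$. Moreover $Q$ is abelian or $Q/Z(Q)$ is a chief factor of $R$.

**Step 1: $Q$ is not semiregular on $\Omega$.**

For $\mathrm{Sp}_{2n}(q)$ with $q$ even, $F_4(2)$ and $\Omega_8^+(4)$, every involution in $U$ centralizes at least $q^n$, $2^4$ and $4^4$ elements of $Z(Q)$, respectively. These numbers exceed $k$. So we may suppose that $k<q^{r-1}$.

In linear groups, let $E$ be the product of $Q$ with the radical of the hyperplane stabilizer containing $U$. Otherwise let $E=Q$. In the linear case every element of $E$ centralizes at least $q^{r-1}$ elements of $Q$. So it suffices to prove that $E$ is not semiregular. Assume otherwise.

Let $U_i$ be the subgroup of $U$ defined by the absolute roots of height at least $i$. Then $[U_i,U_j]\le U_{i+j}$ and $|U_i:U_{i+1}|=q^{n_i}$, where $n_i$ is the number of roots of height $i$. Choose $j$ maximal such that some $u\in U_j^\#$ fixes a point.

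The group $E$ involves a root of every height. In linear groups, and in unitary groups of dimension at least $5$, it involves two roots of every height but the last. Hence
$$k\ge|C_E(u)|\ge|E:E\cap U_{j+1}|\ge q^j,$$
and even $k\geq q^{2j}$ in those linear and unitary groups. So $j\le r-2$, and in all cases there are roots of height $2j$. Also $n_{j+1}\ge r-j$. As $U_{j+1}$ is semiregular,
$$k\ge|C_{U_{j+1}}(u)|\ge|U_{j+1}:U_{2j+1}|=q^{n_{j+1}+\dots+n_{2j}}\ge q^{r-1}.$$
This is a contradiction.

**Step 2: the contradiction in the general case.**

Suppose that $Q_\alpha\neq1$. We check that the minimal degree $m_0$ of $L_0$ exceeds $k$ and $\nu=|P:QP_\alpha|$.

- For $\mathrm{PSL}_n(q)$ we have $|Q_\alpha|>q$, so $\nu<k(q+1)/q<(q^{n-1}-1)/(q-1)$. This last number is $m_0$, except for $\mathrm{PSL}_5(2)$, where $\nu\le6$ and $m_0=8$.
- For $\mathrm{Sp}_6(2)$ we have $|Q_\alpha|\ge16$, so $\nu\le6<7=m_0$.
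- For the other groups $\mathrm{Sp}_{2n}(q)$ with $q$ even, and for $F_4(2)$, we have $2k\le m_0$.
- For $\Omega_8^+(4)$ we have $|Q_\alpha|\ge64$, so $\nu<70<85=m_0$.
- In all other cases $|C_Q(u)|\ge q^{2r-2}$ for all $u\in Q$. So $|Q_\alpha|>k$ and $\nu\le k<m_0$.

By Lemma 2.4, $R$ fixes every point of the non-empty $P$-invariant set $\Gamma=\{\beta\mid Q_\beta\ne1\}$. Let $w$ represent the simple reflection that does not belong to $L$. For a simple root of $L$ adjacent to it, the root subgroup lies in $R\cap Q^w$. Hence $\Gamma\subseteq\Gamma^w$. So $\Gamma$ is invariant under $\langle P,w\rangle=G$, and $R$ acts trivially on $\Omega$, which is false.

**Step 3: the postponed groups.**

*$G_2(q)$, where $k\le6$.* Let $Q_1$ be the radical of the normalizer $P_1$ of a long root subgroup, and let $Q_2$ be the other maximal radical in $U$. Then $Z(Q_2)$ contains a group $V\le Q_1$ of order $q^2$ that consists of long root elements.

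Let $u\in U_\alpha$ have order $p$. If $q\ge7$, then $H$ meets the long root subgroup in $Z(U)$. If $q\le5$, then $u$ is not regular and lies in $Q_1\cup Q_2$. If $u\in Q_1$, then $|C_{Q_1\cap Q_2}(u)|\ge q^3>k$. So $H$ meets $Q_2$, and then $V$. Thus we may suppose that $H$ contains a long root element $z$ with $Q_1\mathrm{SL}_2(q)\le C_G(z)$.

Now $Q_1$ acts trivially on $\mathrm{fix}(z)$. For even $q$ this holds because $Q_1\mathrm{SL}_2(q)$ is perfect and the nontrivial perfect subgroups of $\mathrm{Sym}_6$ are simple. For odd $q$ it holds because $\mathrm{Sym}_6$ contains no $Q_8$, and $Q_1=[Q_1,t]$ for the involution $t\in\mathrm{SL}_2(q)$. But $V$ contains some $z^g$ with $g\notin P_1$, and $P_1$ is the only maximal overgroup of $C_G(z)$. This contradicts Lemma 2.3(c).

*${}^2F_4(q)$, where $q\ge8$ and $k\le12$.* Every involution is conjugate into the radical of the parabolic subgroup with Levi factor $\mathrm{SL}_2(q)$. The centre of this radical has order $q^2$, and its involutions are $2$-central. So $H$ contains a $2$-central involution $z$. The Levi subgroup $\mathrm{Sz}(q)\le C_G(z)$ acts trivially on $\mathrm{fix}(z)$ and contains conjugates of $z$. We conclude as for $G_2(q)$.

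*$\mathrm{PSU}_5(2)$, where $k\le5$.* Every involution centralizes a group $Q_8$ whose involution is a transvection, so $H$ contains a transvection $z$. The maximal subgroup $C_G(z)$ contains such a $Q_8$ inside $\mathrm{SU}_3(2)$. Its involution acts trivially on $\mathrm{fix}(z)$, contrary to Lemma 2.3(c).

*$\mathrm{PSL}_4(4)$, where $k\le20$.* Every involution is conjugate into the radical $A=4^4$ of a line stabilizer. So we may suppose that $|A_\alpha|\ge16$, and then $\nu\le21$. Hence $A_\alpha$ is invariant under one of the two Levi factors $\mathrm{SL}_2(4)$. It therefore contains a group of order $16$ of transvections with a common centre or axis.

Up to duality, $|Q_\alpha|\ge16$ for a point stabilizer $P=Q\,\mathrm{GL}_3(4)$, and $|P:QP_\alpha|\le21$. So the image of $P_\alpha$ in $\mathrm{GL}_3(4)$ contains $\mathrm{SL}_3(4)$ or is parabolic. In the second case $H$ contains a homology of order $3$, and hence the subgroup $\mathrm{SL}_3(4)$ of its centralizer. In both cases $O^{2'}(P)\le H$ by Lemma 2.4. Then a transvection fixes at least $21$ points, a contradiction. ∎

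## 6. The case where point stabilizers have order coprime to $2p$

Throughout this section Hypothesis 2.2 holds, $G$ is of Lie type, and $|H|$ is coprime to $2p$.

### 6.1. Classical groups

For $s\in\pi(H)$, let $m(s)$ be the order modulo $s$ of $\varepsilon q$ in type A, and of $q^2$ in the other types. **Let $m$ be the least of the numbers $m(s)$.** We use the definition of $z$ from Section 1 for this $m$, even if $m\le n/2$.

Suppose that $m\ge2$ if $G$ is of type A. Then $H$ lifts to the natural matrix group. Among the elements of $H$ of prime order $s$ with $m(s)=m$, choose $y$ with the largest fixed space. Then $[V,y]$ is the orthogonal or direct sum of $a$ minimal blocks, and $n=am+b$. The element $y$ lies in a torus $T$ that is trivial on $C_V(y)$ and is the direct product of $a$ cyclic groups. These have order $q^m-\varepsilon^m$ in type A. Otherwise they have order $q^m-\eta$, where $s\mid q^m-\eta$.

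We define a group $Y_b$ acting on $C_V(y)$. If $b<m$, it is the full group $\mathrm{GL}_b^\varepsilon(q)$ or $I_b$. If $b\geq m$, it is a Sylow $p$-subgroup of that group, extended by the scalars in type A, and by a reflection in type D if $q$ is odd. In type B we work in $\mathrm{SO}_{2n+1}(q)$.

**Lemma 6.1.** *In type A and in the other types, respectively,*
$$dk\ge\frac{m(q^m-\varepsilon^m)^a|Y_b|}{(q-\varepsilon)z}\qquad\text{and}\qquad Dk\ge\frac{2m(q^m-\eta)^a|Y_b|}{z}.\tag{3}$$
*Moreover $H\cap T$ is cyclic of order dividing $z$. If $m>n/2$, then $f=k=\mu_0$ and $N_H(\langle y\rangle)=Z$.*

*Proof.* The power maps $t\mapsto t^{\varepsilon q}$ in type A, and $t\mapsto t^{\pm q}$, $t\mapsto t^{-1}$ otherwise, are induced in the normalizer of $T$. They give a group $T.m$ or $T.2m$. Let $Y$ be its direct product with $Y_b$. Then $Y$ normalizes $\langle y\rangle$.

By Fermat's theorem and the minimality of $m$, the numbers $m$ and $|Y_b|$ are coprime to $|H|$. So $H\cap Y$ lies in $T$ and has exponent dividing $z$. If it were not cyclic, then it would contain an element of prime order that is trivial on one block, contrary to the choice of $y$. So $|H\cap Y|\le z$. The group $Y$ gives a subgroup of $G$ of order at least $|Y|/((q-\varepsilon)d)$ or $|Y|/D$, and (3) follows.

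If $m>n/2$, then $a=1$, $b<m$, and $Y$ is the full normalizer of $\langle y\rangle$. So $k\ge f\,|Z:N_H(\langle y\rangle)|$. ∎

In the three rows $(\dagger)$, substitution shows that every $f$ exceeds $\mu_0$. So $m\le n/2$ in those groups.

**Lemma 6.2.** *Let $G$ have index $d$ in the group of inner-diagonal automorphisms. Suppose that $H$ meets nontrivially a maximal torus on which the Frobenius map acts as $t\mapsto t^{\eta q}$. Then $dk\ge\kappa\min\{q,q-\eta\}^{r-1}$. In type $D_4$ this bound can be doubled.*

*Proof.* We work in the adjoint group. For a set $J$ of simple roots, let $S_J\cong C_{q-\eta}^{\,r-|J|}$ be their common kernel in the torus. Choose $J$ maximal with $H\cap S_J\ne1$. Any further simple root is injective on $H\cap S_J$, so this group has order at most $(q-\eta)/\kappa$. Now $S_J$ centralizes a $p$-group $U_J$ of order at least $q^{|J|}$, and we consider $(S_J\times U_J)\cap G$. In type $D_4$ the elements of $H$ are real, which gives a further factor $2$. ∎

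**Proposition 6.3.** *If $G$ is of type A, then $m>n/2$.*

*Proof.* We use the notation of Lemma 4.2.

**Assume that $m=1$.** Let $y\in H$ have prime order $s$ dividing $q-\varepsilon$. Suppose first that $y$ does not lie in a diagonal torus. Then it has $s$ distinct eigenvalues, each of multiplicity $n/s$, and $s\mid d$. The determinant rules out $n=s$. If $n\ge3s$, then $N(y)\ge n$, contrary to Corollary 4.4. If $n=2s$, then $dk\ge hq^h$, contrary to Lemma 4.2.

So Lemma 6.2 applies. For $n\ge5$ it contradicts Lemma 4.2(a). For $n=4$ it contradicts $dk\le4\kappa(q+\varepsilon)$, unless $G=\mathrm{PSL}_4(4)$ and $s=3$. There $C_G(y)$ contains $\mathrm{SL}_3(4)$ or $\mathrm{SL}_2(4)^2$, or else $y$ is real and centralizes $\mathrm{SL}_2(4)$. In each case $k\ge24$.

**Assume that $2\le m\le h$.** If $n=4$, then $q\ge4$ and (3) gives $dk\ge2\kappa\min\{q^2-1,\,q(q-\varepsilon)\}>4\kappa(q+\varepsilon)$. So let $n\ge5$, and put $\theta=(q^m-1)^{1/m}$. Then (3) gives $dk\ge m\theta^{m(a-1)}|Y_b|$. If $m=h$, this is at least $B$.

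If $m<h$, then $|Y_b|\ge c\,\theta^b$ with $c=\min\{1,(q-\varepsilon)/\theta\}$. Hence
$$dk\ge c\,m(q^m-1)\,\theta^{2(h-m)}.$$
For $i\ge m$, replacing $i$ by $i+1$ multiplies $i(q^i-1)$ by at most
$$\rho=\frac{(m+1)(q^{m+1}-1)}{m(q^m-1)}.$$
If $x\ne2$, then $c\theta^2\ge\rho$, where we use that $m\geq4$ if $x=-2$. So $dk\ge B$. If $x=2$, then $c\geq1/2$, and each of these factors is at most $\theta^2$, except for the factor $7/2$ when $i=2$. So $dk\ge B/3$.

By Lemma 4.2(b), only its six exceptions remain. For them, in the order listed there, the least values of the right-hand side of (3) with $2\le m\le h$ are $6,18,54,108,2916$ and $180$. Each exceeds $F$. ∎

**Proposition 6.4.** *Let $G$ be of type B, C or D. Then $m>n/2$, or $G$ is in a row $(\dagger)$. In the second case $k=\mu_0$, the group $H\cap T$ is one of the subgroups listed there, and it is the normalizer in $H$ of each of its nontrivial subgroups. Conversely, such subgroups exist and give fixity $\mu_0$.*

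*Proof.* We use the notation of Lemma 4.3.

**Assume that $m=1$.** We have $|Y_b|\ge2q^{b-1}$ for $b\ge1$. So (3) gives $Dk\ge4q_1^{n-2}$, which contradicts Lemma 4.3 whenever that lemma applies.

For $n=3$, (3) gives $k\ge2\min\{q,q-\eta\}^2$. For $P\Omega_8^+(q)$, Lemma 6.2 gives $\kappa k\ge2\min\{q,q-\eta\}^3$. Both contradict $k\le\mu_0$ unless $q=4$ and $s=3$. In that case $y$ is real, and $|C_G(y)|$ is divisible by $16$ in $\mathrm{Sp}_6(4)$ and by $64$ in $\Omega_8^+(4)$. So $k\ge32>30$ or $k\ge128>68$.

**Assume that $2\le m\le h$.** Now $|Y_b|\ge q^b$. Put $\theta=\min\{q,(q^m-\eta)^{1/m}\}$. Then $\theta\ge0.95q$, because $\eta=-1$ for even $m$. So $\theta^2\ge1.75q\ge\rho$, with $\rho$ as above, and (3) gives
$$Dk\ge2\kappa m\theta^{n-m}\ge B.$$
Hence $G\in\mathcal E$ or $G=P\Omega_8^+(q)$.

Suppose that $(m,a)\ne(h,2)$. For the five columns of $\mathcal E$, the right-hand side of (3) is then at least $64$, $512$, $32768$, $81920$ and $12\kappa q^{10}$. Each of these exceeds $D\mu_0$. In $P\Omega_8^+(q)$, the element $y$ centralizes $\Omega_4^-(q)\cong\mathrm{PSL}_2(q^2)$, and (F2) gives $k\ge q^2(q^2-1)>\mu_0$.

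So $m=h$, $a=2$ and $b=0$. In particular $G$ is not of minus type. Let $y'\in H\cap T$ have prime order $s'$. By the choice of $y$ it is nontrivial on both blocks. If the blocks were isomorphic as $\langle y'\rangle$-modules, then $y'$ would centralize $\mathrm{SL}_2(q^h)$. Then (F2) and the power maps would give $k\ge2hq^h(q^h-1)>\mu_0$. So $y'$ is regular. There are only $(s'-1)/2h$ isomorphism types of blocks, so $s'\ne2h+1$.

In the orthogonal case the power maps act in the same way on both blocks, so $T.2h$ lies in the kernel of the determinant or Dickson invariant. Since $q$ is even in the symplectic cases, we have in all cases
$$k\ge\frac{2h(q^h-\eta)^2}{\kappa^2\,|H\cap T|},\tag{4}$$
where $|H\cap T|$ divides $z$ and is coprime to $2h+1$. We go through the groups.

- In $\mathrm{Sp}_{12}(2)$ there is no possible prime $s'$.
- In $\Omega_{20}^+(4)$ and $\Omega_{44}^+(2)$ we get $k\ge10230>5850\geq\mu_0$ and $k\ge45034>40800\ge\mu_0$.
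- In $P\Omega_{32}^+(q)$ with $q$ odd we get $k\ge8(q^8+1)>60q^8/8>\mu_0$.
- In $P\Omega_8^+(q)$ with $q$ odd we get $k\ge2(q^2+1)>\mu_0$.
- In $\Omega_8^+(q)$ with $q$ an odd power of $2$, the prime $5$ divides $q^2+1$, and $k\ge20(q^2+1)>\mu_0$.

This leaves the rows $(\dagger)$. There (4) forces $|H\cap T|=z=q^h-\eta$ and $k=2hz=\mu_0$.

Conversely, in these three families no prime divisor $s$ of $z$ equals $2h+1$. So there is a unit $j$ modulo $z$ that, for each such $s$, lies outside the subgroup $W_s=\langle q,-1\rangle$ of order $2h$ of $\mathbb F_s^\times$. The listed subgroups are exactly the groups $A=\{(c,c^j)\mid c\in C_z\}$ for such $j$.

Let $X\le A$ have prime order $s$. An element of $N_G(X)$ that interchanges the blocks forces $j^2\in W_s$. In $\mathrm{Sp}_{20}(2)$ this is impossible because $W_s$ has index $3$. In the orthogonal groups, the Dickson invariant even forces $j^2$ to be a square in $W_s$, and so $j\in W_s$. Thus $N_G(X)=T.2h$. This gives fixity $2hz$ on $G/A$, and it gives $N_H(X)=H\cap T$ above. ∎

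### 6.2. Exceptional groups

**Proposition 6.5.** *If $G$ is exceptional and $G\ne{}^2F_4(2)'$, then $|H|$ is coprime to $|W|$ and $k=\mu_0$. Moreover $H$ contains one of the cyclic groups $Z$ from Theorem 1.1, and $N_H(X)=Z$ for $1\ne X\le Z$.*

*Proof.* First let $G={}^2F_4(q)$; here we use [Ma]. A non-regular element of odd prime order centralizes $\mathrm{SL}_2(q)$ or $\mathrm{Sz}(q)$, so it cannot lie in $H$. In particular $3\notin\pi(H)$.

If $H$ meets a torus $C_t\times C_t$ with $t\in\{q\pm1,\ q\pm\sqrt{2q}+1\}$, then it does so in a cyclic group, because the two factors are non-regular. Then $k\ge2t\ge14$, or $t=5$ and $k\ge4t$. A torus of order $q^2-q+1$ has order divisible by $3$ and automizer of order $6$, which gives $k\ge18$. The two remaining tori have automizer of order $12$, and they give the assertion.

Now consider the other types. If $y\in H$ has prime order dividing $|W|$, then (F1) gives $N(y)\ge6,5,6,14$ in $F_4$, $E_6$, $E_7$, $E_8$, respectively. In $G_2(q)$ we have $q\ge4$ and $y$ centralizes $\mathrm{SL}_2(q)$. Each case contradicts $k\le\mu_0$. So $|H|$ is coprime to $|W|$.

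Put $x=\varepsilon q$ for $E_6^\varepsilon(q)$, and $x=q$ otherwise. Choose $s\in\pi(H)$ such that the order $e$ of $x$ modulo $s$ is minimal, and let $y\in H$ have order $s$. By [BM], $y$ lies in a Sylow torus $S$. In the simply connected group it is a product of $a$ cyclic groups of order $\phi=|\Phi_e(x)|\geq s$. Every $u\in H\cap S$ of prime order is conjugate to $u^x$, and outside type $E_6$ also to $u^{-1}$. So
$$k\ge e'\,|C_G(u):C_H(u)|,$$
where $e'=e$ in type $E_6$ and $e'=\mathrm{lcm}(2,e)$ otherwise.

Assume that $a\ge2$. If $H\cap S$ is cyclic, then $k\ge e'\phi^{a-1}$. Otherwise some $u\in H\cap S$ of prime order is killed by a root that is nontrivial on $S$. It is then killed by the images of that root under the Frobenius map and under $-1$, so $N(u)\ge\mathrm{lcm}(2,e)/2$. Together with (F2) we obtain
$$k\ge e'\min\{\phi^{a-1},\,q(q-1)\}\ \text{ if } e\le2,\qquad k\ge e'\min\{\phi,\,q^{\mathrm{lcm}(2,e)/2}\}\ \text{ if } e\ge3.$$
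Here $s\ge5$ in $G_2$ and $F_4$, $s\ge7$ in $E_6$, and $s\ge11$ in $E_7$ and $E_8$. For $e\le2$ we have $a\geq4$ except in $G_2$. In $E_7(q)$ we have $\mu_0\le14(q+1)$, and $\mu_0\le14(q-1)$ if $q\le7$. With this, both bounds exceed $\mu_0$ in all cases.

So $a=1$. Let $Z$ be the cyclic subgroup of $S$ formed by the primes modulo which $x$ has order $e$. Then $N_G(X)=N_G(S)$ for $1\ne X\le Z$. The index $f=|N_G(S):Z|$ involves only divisors of $p|W|$ and primes modulo which $x$ has order less than $e$. So $N_H(X)\le Z$ and $k\ge f\,|Z:Z\cap H|$. The values of $f$ are as follows (see [BMM]).

| $G$ | values of $f$ |
|---|---|
| $G_2$ | $e=3,6$: $6(3,q\mp1)$ |
| $F_4$ | $e=8$: $8\kappa$; $e=12$: $12$ |
| $E_6^\varepsilon$ | $e=8$: $8\kappa(q^2-1)/(3,q-\varepsilon)$; $e=9$: $9$; $e=5,12$: at least $12$ |
| $E_7$ | $e=7,9,14,18$: as in Theorem 1.1; $e=5,8,10,12$: at least $8q^3$ |
| $E_8$ | $e=20$: $20(5,q^2+1)$; $e=24$: $24$; $e=7,9,14,15,18,30$: at least $30$ |

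The minimum is $\mu_0$, and it is attained exactly by the groups in Theorem 1.1. ∎

## 7. Actions of the groups in $\mathcal L$ with fixity 5

Here Hypothesis 2.1 holds with $G\in\mathcal L$ and $k=5$. Let $x\in H$ have prime order $s$ and exactly five fixed points. The fixed point formula shows that the pairs in Theorem 1.2 with $G\in\mathcal L$ have fixity $5$. We prove that there are no others.

**Lemma 7.1.** *If $G=\mathrm{PSL}_2(q)$, then $(G,H)$ is as in Theorem 1.2.*

*Proof.* We go through Dickson's list [Hu, II.8.27]. Let $t$ be an involution. For odd $q$, let $q_*=|C_G(t)|$, which is the multiple of $4$ among $q\pm1$.

If $H$ is a cyclic $p'$-group, then all fixed point numbers are even. If $H$ is a $p$-group, then $q\,|x^G\cap H|/|H|=5$ forces $|H|=q=11$. Suppose that $H=E:C_c$ lies in a Borel subgroup, with $E\ne1$ and $c>1$. Then a complement fixes $2(q-1)/(\kappa c)$ points, an even number and hence at most $4$. So $|E|=q$, or $q=9$ and $H=\mathrm{Sym}_3$. Then $p$-elements fix at most three points.

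If $H$ is any other dihedral group, of order $2c$, then $t$ fixes $q/2$, $q_*/2$ or $q_*(c+1)/2c$ points. So $q\le9$, and the value $5$ occurs only for $c=4$ and $q\in\{7,9\}$.

For odd $q$ and $H=\mathrm{Alt}_4,\mathrm{Sym}_4,\mathrm{Alt}_5$, the involution $t$ fixes $q_*/4$, $3q_*/8$, $q_*/4$ points, respectively. In the first case elements of order $3$ fix an even number of points, so $q=19$, and then this number is $6$. In the second case $q\in\{7,9\}$ and the fixity is $3$. In the third case $q\in\{9,11,19\}$, with fixity $3,3,5$.

Finally let $H$ be a subfield subgroup over $\mathbb F_{q_0}$, $q_0\geq4$. For even $q$, the involution $t$ fixes $q/q_0$ points, so $q=16$. For odd $q$, it fixes at least six points if $H=\mathrm{PSL}_2(q_0)$, and $q_0$ points if $H=\mathrm{PGL}_2(q_0)$. This gives $q=25$. ∎

From now on $G$ is not isomorphic to a group $\mathrm{PSL}_2(q)$.

**Lemma 7.2.** *If $|H|$ is odd, then $G\in\{M_{11},M_{12},M_{22}\}$ and $H=C_{11}$.*

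*Proof.* An involution in $N_G(\langle x\rangle)$ would fix one of the five points, so this normalizer has odd order. This excludes $\mathrm{Sz}(q)$, ${}^2G_2(q)$ and $J_1$. With Proposition 5.1 and (F1) it also excludes ${}^3D_4(q)$ and $P\Omega_8^-(q)$.

In $\mathrm{PSp}_4(q)$, $x$ must be regular unipotent with $p\ge7$. Then $H$ contains a transvection, whose centralizer has order divisible by $8$. This is impossible.

In $\mathrm{PSL}_3^\varepsilon(q)$, either $s\geq7$ divides $q-\varepsilon$, or $x$ lies in a Singer torus. In the first case $H$ contains a homology, which centralizes $\mathrm{SL}_2(q)$, and this is impossible. In the second case $|\mathrm{fix}(x)|$ divides $3(q^2+\varepsilon q+1)$, which is coprime to $5$.

In the remaining groups, using Proposition 5.1 where it applies, $\langle x\rangle$ is a Sylow subgroup with normalizer $s:3$ or $11:5$. Only the second gives five fixed points, and then $H=C_{11}$. ∎

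**Lemma 7.3.** *If $|H|$ is even, then $G$ is $\mathrm{PSL}_3(3)$, $\mathrm{PSL}_3(4)$, $\mathrm{PSU}_3(4)$ or $\mathrm{Alt}_8$, and $H$ is as in Theorem 1.2.*

*Proof.* Proposition 5.1 excludes five of the entries of $\mathcal L$. For the others let $t\in H$, $K$ and $M$ be as in Lemma 2.3(d). In groups of Lie type, $U$ is a Sylow $p$-subgroup and $B=N_G(U)$.

**${}^2G_2(q)$ and $J_1$.** Here $C_G(t)=\langle t\rangle\times L$ is maximal, with $L$ simple. So $K=\langle t\rangle$ and $L$ embeds in $\mathrm{Sym}_5$. Then $G=J_1$ and $H$ contains a Sylow $2$-subgroup, which forces $H=2^3{:}7{:}3$. But then elements of order $3$ fix ten points.

**$\mathrm{Sz}(q)$.** We have $|U:U_\alpha|\le4$ and $|B:UB_\alpha|\le5$. The second index divides $q-1$, so it is $1$. Hence $H=B$, with fixity $2$.

**$\mathrm{PSp}_4(q)$.** If $q$ is odd, then we may suppose that $t\in A=2^4$, where $N=A{:}\mathrm{Alt}_5$ is the monomial subgroup of $\Omega_5(q)$. Then $|A\cap K|\ge4$. Distinct involutions of $A$ have distinct maximal subgroups of $N$ as their centralizers. So $N\le M$ and $A\le K$. Then $M$ contains five distinct maximal subgroups $\Omega_4^+(q).2$, which is absurd.

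If $q$ is even, then we may suppose that $t\in Z(U)$. For each maximal parabolic subgroup $P\geq U$, the group $K$ meets the elementary abelian group $O_2(P)$ in a subgroup of index at most $4$. So it meets the centre of every Sylow $2$-subgroup of $P$, and $O^{2'}(P)\le M$. Thus $M=G$, a contradiction.

**$\mathrm{PSL}_3(q)$, $q$ even.** Apply Lemma 2.3(b) to the radicals $A$ of both maximal parabolic subgroups with $t\in Z(U)$. If $q\ge8$, then Lemma 2.4 gives $H=G$. If $q=4$, then $|H|_2\geq16$, so $H$ lies in a maximal parabolic subgroup $P=A\,\mathrm{SL}_2(4)$, and $\nu\le6$. If $\nu\in\{1,6\}$, then $H$ is irreducible on $A$. So $A\le H$, $\nu\le5$ and $H=P$. If $\nu=5$, then $H$ lies in a Borel subgroup and contains an element of order $3$. That element fixes at least $18/3=6$ points.

**$\mathrm{PSL}_3(q)$, $q$ odd.** If $q\ge7$, then $H$ contains the subgroup $\mathrm{SL}_2(q)$ of $C_G(t)$. So it meets, and hence contains, the two opposite radicals normalized by this subgroup, and $H=G$. If $q\in\{3,5\}$, then the order of $C_H(t)$ forces $H\le P=q^2{:}\mathrm{GL}_2(q)$, up to duality.

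Suppose that no involution of $H$ maps to a reflection in $\mathrm{GL}_2(q)$. Then $\mathrm{SL}_2(q)\le H\le q^2{:}\mathrm{SL}_2(q)$, and a transvection fixes at least $q(q-1)>5$ points. So let $u\in H$ map to a reflection. Then $|C_G(u):C_P(u)|=q+1$, so $q=3$ and $C_P(u)\le H$. The group $C_P(u)$ meets $O_3(P)$ and contains an involution $v$ that maps to $-1$. Now $5\ge|\mathrm{fix}(v)|\ge4+|C_G(v):C_H(v)|$, and this gives $H=P$.

**$\mathrm{PSU}_3(q)$, $q$ odd.** Suppose that $p$ divides $|C_H(t)|$. Then $H$ contains a transvection, $|U:U_\alpha|\le5$ and $H\le B$. Since $|C_G(t):C_B(t)|=q+1$, we get $q=3$ and $H=B$, with fixity $4$. Otherwise $q\in\{3,5\}$ and $C_H(t)$ has index $q$ in $C_G(t)$. So $H$ contains a Sylow $2$-subgroup, and it lies in an involution centralizer or, if $q=3$, in $4^2{:}\mathrm{Sym}_3$. In each case some involution $u\in H$ has $|C_G(u):C_H(u)|\ge6$.

**$\mathrm{PSU}_3(q)$, $q$ even.** Here $|U:U_\alpha|\le4$, $H\le B$ and $\nu=|B:UH|\le5$. Suppose that $H$ contains no homology. Then $(q+1)/(3,q+1)$ divides $\nu$, so $\nu\ge3$, and an element of order dividing $q-1$ fixes at least $2\nu$ points. So $H$ contains a homology $y$. As $|C_G(y):C_B(y)|=q+1$, we get $q=4$ and $C_B(y)\le H$. Hence $H=B$.

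**$M_{22}$.** We may suppose that $t\in A=2^4$, where $N=A{:}\mathrm{Alt}_6$. Then $\nu\le6$, so $N_\alpha$ is irreducible on $A$. Hence $A\le H$, $\nu\le5$ and $H=N$. But then $t$ fixes $13$ points.

**$\mathrm{Alt}_7$, $\mathrm{Alt}_8$, $M_{11}$, $M_{12}$.** If $s\ge5$, then $|N_G(\langle x\rangle):N_H(\langle x\rangle)|=5$. This forces $s=11$ and $H=C_{11}$, which has odd order. So $s\in\{2,3\}$. Since $|\Omega|\equiv5$ modulo $s$, the group $H$ contains a Sylow $s$-subgroup.

Let $s=2$. In $\mathrm{Alt}_7$, only the overgroup $\mathrm{Sym}_5$ makes an involution fix exactly five points, and then a $3$-cycle fixes six. In $\mathrm{Alt}_8\cong\mathrm{PSL}_4(2)$, the group $H$ is parabolic and a transvection fixes at least seven points. In $M_{11}$, the overgroups $SD_{16}$, $\mathrm{GL}_2(3)$, $3^2{:}SD_{16}$, $M_{10}$ give $15,13,7,3$ fixed points. In $M_{12}$, the index of $H$ is $495$ or $1485$, and some involution fixes at least $15$ points.

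Let $s=3$.

- In $\mathrm{Alt}_7$, the group $H$ is one of $3^2{:}2$, $3^2{:}4$, $3\times\mathrm{Alt}_4$, $(3\times\mathrm{Alt}_4){:}2$, $\mathrm{Alt}_6$. The last has fixity $4$, and the others have fixity at least $6$.
- In $M_{11}$, the Sylow $3$-subgroups are TI-subgroups of index $16$ in their normalizers. So $|\mathrm{fix}(x)|$ is a power of $2$.
- In $M_{12}$, we have $H\le3^2{:}\mathrm{GL}_2(3)$. Every involution of $H$ has a centralizer of order at least $48$ in $H$, so $\mathrm{GL}_2(3)\le H$. But reflections have centralizers of order at most $12$ in $H$.
- In $\mathrm{Alt}_8$, the group $H$ contains a $3$-cycle and hence an $\mathrm{Alt}_4$. As in Case 1 of Proposition 3.1, either $H=\mathrm{Alt}_7$, or $H$ lies between $\mathrm{Alt}_4\times\mathrm{Alt}_4$ and its normalizer $N$. In the second case a $3$-cycle fixes $5|N:H|$ points, so $H=N$. Then some involution fixes $11$ points. ∎

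## 8. Proofs of Theorems 1.1 and 1.2

**Proof of Theorem 1.1.** Alternating and sporadic groups and the Tits group are covered by Propositions 3.1 and 3.2. For the other groups, we have seen that the listed subgroups give fixity $\mu_0$.

Suppose that Hypothesis 2.2 holds. By Proposition 5.1, Lemma 6.1 and Propositions 6.3–6.5, we have $k=\mu_0$. Moreover $H$ contains a listed cyclic group $Z$ such that $N_H(X)=Z$ for all $1\ne X\le Z$. So $H=Z$, or $H$ is a Frobenius group with complement $Z$. Assume the latter, and let $E$ be a minimal normal subgroup of $H$. Then $E$ is an elementary abelian $s$-group on which $Z$ acts faithfully.

Outside type A, $|H|$ is coprime to $p|W|$. For types B, C and D this holds because every prime in $\pi(H)$ is at least $2m+1>n$. So $E$ lies in a maximal torus and $N_G(E)/C_G(E)$ is a section of $W$. This is a contradiction.

In type A we have $m(s)\ge m>n/2$. So $E$ is cyclic and $|Z|$ divides $m(s)\le n<2m$. Every prime divisor of $|Z|$ is congruent to $1$ modulo $m$. Hence $|Z|=m(s)=m+1$ is a prime that does not divide $q-\varepsilon$, and $m\ge4$. Comparing the values of $f$ for the parameters $m$ and $m+1$, we find
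$$\frac{f(m)}{f(m+1)}\ge\frac{m(q^m-1)}{(m+1)^2}>1.$$
This contradicts $f(m)=\mu_0$. Therefore $H=Z$. ∎

**Proof of Theorem 1.2.** For $G\in\mathcal L$ we apply Lemmas 7.1–7.3. Otherwise $\mu(G)\ge5$, so the actions of fixity $5$ are those in Theorem 1.1 with $\mu(G)=5$. For a classical group, $f$ is a multiple of $m$, and $f=5$ requires $m=5$. The formulas leave three families:

- $\mathrm{PSL}_5^\varepsilon(q)$, where $f=5$;
- $\mathrm{PSL}_6^\varepsilon(q)$, where $f=5(q-\varepsilon)(5,q-\varepsilon)/(6,q-\varepsilon)$;
- $P\Omega_{10}^\varepsilon(q)$, where $f=5(q-\varepsilon)(5,q-\varepsilon)/(4,q-\varepsilon)$.

These give the last row of the table. The other groups with $\mu(G)=5$ are $\mathrm{Alt}_{11}$, $\mathrm{Alt}_{12}$, $M_{23}$, $HS$ and $McL$. ∎
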